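\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\Om}{\Omega_L}
\newcommand{\Gw}{\Gamma_{\rm w}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\bU}{\mathbf U}
\newcommand{\en}{{\rm en}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
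\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title[Supersonic Euler-Poisson flows in cylinders]
{A short existence proof for supersonic Euler-Poisson flows in three-dimensional cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae and Park constructed two classes of steady supersonic Euler-Poisson flows in three-dimensional cylinders: potential flows for an arbitrary cross-section, and axisymmetric flows with vorticity and swirl for a disc. We derive both results from one theorem, which assumes no symmetry and has a short proof. For a given electric potential, the pressure and the slope of the streamlines solve a symmetric hyperbolic system. The potential is then found by a contraction. All estimates hold up to the exit without weights. The original axisymmetric statement omits one condition on the entrance velocity at the axis, and we show that this condition is necessary.
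\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a prescribed ion density $b$, the density $\rho$, velocity $\bu$, pressure $p$ and electric potential $\Phi$ of a steady electron gas obey the Euler-Poisson system
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\dv(\rho\bu)=0,\\
&\dv(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\Phi,\\
&\dv(\rho\bu B)=\rho\bu\cdot\nabla\Phi,\\
&\Delta\Phi=\rho-b.
\end{aligned}\right.
\end{equation}
The gas is polytropic with exponent $\gamma>1$. Its entropy $S$, sound speed $c$, enthalpy $h$ and Bernoulli function $B$ are given by
\[
p=S\rho^\gamma,\qquad c^2=\frac{\gamma p}{\rho},\qquad h=\frac{c^2}{\gamma-1},\qquad B=\frac{|\bu|^2}{2}+h .
\]
The difference $B-\Phi$ is constant on streamlines. As in \cite{BP}, we consider only solutions with
\begin{equation}\label{K}
B-\Phi=0 .
\end{equation}

Supersonic solutions near a one-dimensional flow were obtained in \cite{BDXX} in two dimensions, and in \cite{BP21} for potential flows in a rectangular nozzle. Bae and Park \cite{BP} treated potential flows in a cylinder with any smooth cross-section, and axisymmetric rotational flows in a circular cylinder. Their proof solves a coupled hyperbolic-elliptic linear system by a multiplier and Galerkin's method, and handles the edges of the cylinder by reflections and weighted norms. It then adds vorticity through the Helmholtz decomposition of \cite{BW} and an analysis of streamlines near the axis. Other nozzles are studied in \cite{Park,WZ}. In \cite{WZ}, rotational flows without symmetry are left open because of a loss of derivatives.

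Our purpose is to give a simpler proof of the two theorems of \cite{BP}. We solve the full system once, in Cartesian coordinates, and obtain irrotationality and axial symmetry afterwards. There are three ingredients.
\begin{itemize}
\item[(i)] For given $\Phi$, the Euler equations form a symmetric hyperbolic system with $x_1$ as time. It consists of a transport operator and the constant-coefficient acoustic operator. Replacing the latter by its Yosida approximation reduces existence to integration along a vector field.
\item[(ii)] The Neumann problem in a cylinder maps $H^2$ data to $H^4$ solutions, with no condition on the source at the edges.
\item[(iii)] In a short cylinder, the density responds to a change $\psi$ of the potential by $\lambda\psi$ plus a small error, where $\lambda>0$ is a constant. Hence the Poisson equation can be solved by a contraction.
\end{itemize}
No result of \cite{BP} is used. We quote only Sobolev calculus and two classical elliptic estimates in a smooth planar domain.

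Several ideas are borrowed. The reduction to the slopes $u_2/u_1$, $u_3/u_1$ by Bernoulli's law is due to Weng \cite{W1,W2}, who used it for subsonic flows. Recovering normal derivatives from time derivatives and vorticity is the classical method for unsteady gas flow in a bounded domain \cite{BdV,Sch}. Separation of variables is used for edge regularity in \cite{WY}. The delay in our approximation scheme is Tonelli's device from ordinary differential equations, and contracting in a weak norm on a set bounded in a strong norm goes back at least to Kato \cite{Kato}.

Section \ref{S2} states the two theorems of \cite{BP} and the general theorem. Section \ref{S3} proves the general theorem, and Section \ref{S4} deduces the other two.

\section{Main Theorems}\label{S2}

Fix $J_0,S_0,b_0>0$, $E_0\in\R$ and $\rho_0\in(0,\rho_s)$, where $\rho_s=(J_0^2/\gamma S_0)^{1/(\gamma+1)}$. Let $(\bar\rho,\bar E)(x_1)$ solve
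\[
\bar\rho'=\frac{\bar E\bar\rho}{\gamma S_0\bar\rho^{\gamma-1}-J_0^2\bar\rho^{-2}},\qquad
\bar E'=\bar\rho-b_0,\qquad(\bar\rho,\bar E)(0)=(\rho_0,E_0).
\]
For a small $\bar\delta>0$, fix an interval $[0,\bar L]$ on which $\bar\delta\le\bar\rho\le\rho_s-\bar\delta$.

\begin{definition}[Background solution]
Put $\bar u=J_0/\bar\rho$, $\bar p=S_0\bar\rho^\gamma$, $u_0=\bar u(0)$, $c_0^2=\gamma S_0\rho_0^{\gamma-1}$, and
\[
\bar\bU=(\bar u\be_1,\bar\rho,\bar p),\qquad
\bar\Phi=\frac{u_0^2}2+\frac{c_0^2}{\gamma-1}+\int_0^{x_1}\bar E,\qquad
\bar\varphi=\int_0^{x_1}\bar u .
\]
Then $(\bar\bU,\bar\Phi)$ is a supersonic solution of \eqref{EP}--\eqref{K} with $b=b_0$. Dependence on \emph{the background} means dependence on $(\gamma,J_0,S_0,b_0,\rho_0,E_0,\bar\delta)$.
\end{definition}

Let $\cD\subset\R^2$ be a bounded connected open set with smooth boundary and outer normal $\bn$. Write $t=x_1$, $y=(x_2,x_3)$, and
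\[
\Om=(0,L)\times\cD,\quad \Gamma_0=\{0\}\times\ol\cD,\quad\Gamma_L=\{L\}\times\ol\cD,\quad\Gw=(0,L)\times\der\cD .
\]
Primes on $\nabla,\dv,\curl,\Delta$ refer to $y$, and $\bu'=(u_2,u_3)$. The norm and inner product of $L^2(\cD)$ are $\|\cdot\|$ and $(\cdot,\cdot)$.

\begin{definition}[Norms]
With $\der^\alpha$ and $\nabla$ acting on all three variables, set
\[
|f(t)|_k=\sum_{|\alpha|\le k}\|\der^\alpha f(t,\cdot)\|,\qquad \|f\|_{\cW^k}=\esssup_{0<t<L}|f(t)|_k .
\]
The weighted norms of \cite{BP} are, up to equivalence,
\begin{align*}
\|f\|_{H^k_*}&=\|f\|_{H^{k-1}(\Om)}+\sup_{0<d<L}d^{1/2}\|\nabla^kf\|_{L^2(\Omega_{L-d})},\\
\|f\|_{\cW^k_*}&=\|f\|_{\cW^{k-1}}+\esssup_{0<t<L}\,(L-t)^{1/2}\|\nabla^kf(t,\cdot)\| .
\end{align*}
For uniqueness we use
\[
\br{f,\Psi}=\|f\|_{L^\infty(\Om)}+\int_0^L\|\nabla f(t,\cdot)\|_{L^\infty(\cD)}\,dt+\|\Psi\|_{C^1(\ol\Om)} .
\]
\end{definition}

Each starred norm is bounded by a multiple of the unstarred one, and $\cW^k\subset H^k(\Om)$. Since $H^2(\cD)\subset L^\infty$, $H^3(\Om)\subset C^1(\ol\Om)$, and $(L-t)^{-1/2}$ is integrable,
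\begin{equation}\label{weak}
\br{f,\Psi}\le C\big(\|f\|_{\cW^3_*}+\|\Psi\|_{H^3(\Om)}\big).
\end{equation}
In all problems below the potential satisfies
\begin{equation}\label{bcPhi}
\der_t\Phi=E_\en\ \text{ on }\Gamma_0,\qquad\der_\bn\Phi=0\ \text{ on }\Gw,\qquad\der_t\Phi=E_\ex\ \text{ on }\Gamma_L .
\end{equation}

\subsection{Potential flows}

\begin{problem}\label{P1}
Let $b\in C^2(\ol\Om)$, $u_\en\in C^3(\ol\cD)$ and $E_\en,E_\ex\in C^4(\ol\cD)$, with $\der_\bn(u_\en,E_\en,E_\ex)=0$ on $\der\cD$. Find $(\varphi,\Phi)$ such that
\[
\dv(\rho\nabla\varphi)=0,\qquad\Delta\Phi=\rho-b,\qquad
\rho=\Big[\frac{\gamma-1}{\gamma S_0}\Big(\Phi-\frac{|\nabla\varphi|^2}2\Big)\Big]^{\frac1{\gamma-1}}
\]
in $\Om$, subject to \eqref{bcPhi} and
\[
\varphi=0,\quad\der_t\varphi=u_\en\ \text{ on }\Gamma_0,\qquad\der_\bn\varphi=0\ \text{ on }\Gw,
\]
and such that $\rho>0$, $\der_t\varphi>0$ and $|\nabla\varphi|>c$ in $\ol\Om$.
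\end{problem}

\begin{theorem}[Potential flows]\label{T1}
There is $L^*\in(0,\bar L]$, depending only on the background, such that the following holds for $0<L\le L^*$. There are $\sigma_1,C>0$, depending only on the background, $\cD$ and $L$, such that if
\[
\sigma_p:=\|b-b_0\|_{C^2}+\|u_\en-u_0\|_{C^3}+\|(E_\en-E_0,E_\ex-\bar E(L))\|_{C^4}\le\sigma_1,
\]
then Problem \ref{P1} has exactly one solution with
\begin{equation}\label{est1}
\|\varphi-\bar\varphi\|_{H^4_*}+\|\varphi-\bar\varphi\|_{\cW^4_*}+\|\Phi-\bar\Phi\|_{H^4_*}\le C\sigma_p .
\end{equation}
This solution also satisfies \eqref{est1} with the stars removed.
\end{theorem}

This contains \cite[Theorem 2.6]{BP}, where $E_0=0$ and further conditions are placed on $b$ and $E_\en$.

\subsection{Nonzero vorticity flows}

\begin{problem}\label{P2}
Given $b,\bu_\en,S_\en,E_\en,E_\ex$, find
\[
\bU=(\bu,\rho,p)\in C(\ol\Om)\cap C^1(\ol\Om\setminus\Gamma_L),\qquad \Phi\in C^1(\ol\Om)\cap C^2(\Om)
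\]
solving \eqref{EP}--\eqref{K}, subject to \eqref{bcPhi} and
\[
(\bu,S)=(\bu_\en,S_\en)\ \text{ on }\Gamma_0,\qquad\bu'\cdot\bn=0\ \text{ on }\Gw,
\]
and such that $\rho>0$, $u_1>0$ and $|\bu|>c$ in $\ol\Om$.
\end{problem}

\begin{theorem}[Axisymmetric flows]\label{T2}
Let $\cD$ be the unit disc, with polar coordinates $(r,\theta)$, and let $\bu_\en=u_\en\be_1+v_\en\be_r+w_\en\be_\theta$. Let $b\in C^2(\ol\Om)$, $u_\en\in C^3(\ol\cD)$ and $v_\en,w_\en,S_\en,E_\en,E_\ex\in C^4(\ol\cD)$ be independent of $\theta$. Assume that
\begin{itemize}
\item[(a)] $v_\en=w_\en=0$ near $r=1$, and $\der_r(u_\en,S_\en,E_\en,E_\ex)=0$ at $r=1$;
\item[(b)] $\der_r^kv_\en=\der_r^kw_\en=0$ at $r=0$ for $k=0,1,2,3$.
\end{itemize}
For $0<L\le L^*$ there are $\sigma_2,C>0$, depending only on the background and $L$, such that if
\[
\sigma_v:=\sigma_p+\|(v_\en,w_\en,S_\en-S_0)\|_{C^4}\le\sigma_2,
\]
then Problem \ref{P2} has exactly one solution with
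\begin{equation}\label{est2}
\|\bU-\bar\bU\|_{H^3_*}+\|\bU-\bar\bU\|_{\cW^3_*}+\|\Phi-\bar\Phi\|_{H^4_*}\le C\sigma_v .
\end{equation}
This solution is axisymmetric, and it satisfies \eqref{est2} with the stars removed.
\end{theorem}

\begin{remark}[A necessary condition at the axis]\label{Rem}
The hypotheses of \cite[Theorem 2.11]{BP} imply all those of Theorem \ref{T2} except $\der_r^2v_\en(0)=0$. (There $v_\en(0)=0$ is assumed, and the odd derivatives vanish because $v_\en$ is radial and $C^4$.) Without this condition the conclusion is false.

Indeed, suppose that $\der_r^2v_\en(0)=2a\ne0$. By \eqref{axis} below, applied to $v_\en-ar^2$ and to $w_\en$, the field $\bu_\en'-a|y|y$ lies in $H^3(\cD)$. The third derivatives of $|y|y$ are homogeneous of degree $-1$ and not all zero, so $\bu_\en\notin H^3(\cD)$. But \eqref{est2} bounds $\bu(t,\cdot)$ in $H^3(\cD)$ for almost every $t<L/2$, and letting $t\to0$ gives $\bu_\en\in H^3(\cD)$.

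Thus Theorem \ref{T2} proves \cite[Theorem 2.11]{BP} for all data for which its conclusion can hold.
\end{remark}

Both theorems follow from the next one, in which $\cD$ is again arbitrary.

\begin{theorem}[Flows without symmetry]\label{T3}
There are $L^*\in(0,\bar L]$ and $\delta_*>0$, depending only on the background, such that the following holds for $0<L\le L^*$. Assume that
\begin{equation}\label{comp}
\bu_\en'\in H^3_0(\cD),\qquad\der_\bn(\bu_\en\cdot\be_1,S_\en,E_\en,E_\ex)=0\ \text{ on }\der\cD,
\end{equation}
and put $\ba=(\bu_\en-u_0\be_1,S_\en-S_0)$ and
\[
\sigma=\|b-b_0\|_{H^2(\Om)}+\|\ba\|_{H^3(\cD)}+\|(E_\en-E_0,E_\ex-\bar E(L))\|_{H^4(\cD)} .
\]
There are $\sigma_*,C>0$, depending only on the background, $\cD$ and $L$, such that if $\sigma\le\sigma_*$, then Problem \ref{P2} has a solution with
\begin{equation}\label{est3}
\|\bU-\bar\bU\|_{\cW^3}+\|\Phi-\bar\Phi\|_{H^4(\Om)}\le C\sigma .
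\end{equation}
It is the only solution with $\br{\bU-\bar\bU,\Phi-\bar\Phi}\le\delta_*$.
\end{theorem}

As in the theorems of \cite{BP}, the length of the cylinder is restricted. We do not try to optimize $L^*$.

\section{Flows without symmetry (Proof of Theorem \ref{T3})}\label{S3}

From now on $L\le\min\{1,\bar L\}$. Unless stated otherwise, constants depend only on the background, $\cD$ and $L$. We write $D_v=\der_t+v\cdot\nabla'$ and use four standard facts.

\smallskip
\noindent\textbf{(F1)} By Leibniz' rule and the embeddings $H^2(\cD)\subset L^\infty$ and $H^1(\cD)\subset L^6$, at each $t$ we have
\[
|fg|_2\le C|f|_2|g|_2,\qquad\|\der^\alpha(fg)-f\der^\alpha g\|\le C|\nabla f|_2|g|_{|\alpha|-1}\quad(1\le|\alpha|\le3).
\]
Likewise $|F(t,f)|_k\le C|f|_k$ for $k=2,3$, if $F$ is smooth, $F(t,0)=0$ and $|f|_2$ is small. The trace inequality in $t$ gives $\|f\|_{\cW^{k-1}}\le C\|f\|_{H^k(\Om)}$.

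\smallskip
\noindent\textbf{(F2)} For $\mu>0$ and integers $k\ge0$, the map $z\mapsto((\mu-\Delta')z,\der_\bn z)$ is an isomorphism from $H^{k+2}(\cD)$ onto $H^k(\cD)\times H^{k+1/2}(\der\cD)$; see \cite[Chapter 5]{Tay}.

\smallskip
\noindent\textbf{(F3)} If $k\ge1$ and $v\in H^k(\cD;\R^2)$ has $v\cdot\bn=0$ on $\der\cD$, then \cite{BB,Tay}
\[
\|v\|_{H^k}\le C\big(\|\dv'v\|_{H^{k-1}}+\|\curl'v\|_{H^{k-1}}+\|v\|\big).
\]

\noindent\textbf{(F4)} If $M$ is a symmetric matrix field and $v\cdot\bn=0$ on $\der\cD$, integration by parts gives
\[
\frac d{dt}(MW,W)=2(MD_vW,W)+\big((D_vM+M\dv'v)W,W\big).
\]

\subsection{Reformulation of Problem \ref{P2}}

Regard $\rho,c,h$ as functions of $(p,S)$, so that $h_p=1/\rho$ and $h_S>0$. For a flow with $u_1>0$, let $\beta=\bu'/u_1$ and $g=1+|\beta|^2$. Condition \eqref{K} says that the velocity is determined by $(p,\beta,S,\Phi)$:
\begin{equation}\label{vel}
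|\bu|^2=2(\Phi-h),\qquad u_1=|\bu|/\sqrt g,\qquad\bu=u_1(1,\beta).
\end{equation}

\begin{lemma}\label{Lsym}
Let $(p,\beta,S,\Phi)$ be $C^1$, with $p,S>0$ and $\Phi>h$, and define $\bu$ by \eqref{vel}. The first three equations of \eqref{EP} are equivalent to
\begin{equation}\label{sym}
\left\{\begin{aligned}
\Big(\frac1{\rho c^2}-\frac1{\rho|\bu|^2}\Big)D_\beta p-\frac\beta g\cdot D_\beta\beta+\dv'\beta&=-\frac{D_\beta\Phi}{|\bu|^2},\\
-\frac\beta gD_\beta p+\rho u_1^2\Big(I-\frac{\beta\otimes\beta}g\Big)D_\beta\beta+\nabla'p&=\rho\Big(\nabla'\Phi-\frac\beta gD_\beta\Phi\Big),\\
D_\beta S&=0 .
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
Since $B=\Phi$, the third equation of \eqref{EP} follows from the first. Given the first, the second says that $\mathbf m:=\rho u_1D_\beta\bu+\nabla p-\rho\nabla\Phi$ vanishes. Now
\[
(1,\beta)\cdot\mathbf m=\rho D_\beta\big(\tfrac12|\bu|^2-\Phi\big)+D_\beta p=-\rho h_SD_\beta S .
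\]
So $\mathbf m=0$ if and only if $D_\beta S=0$ and the transverse part $\mathbf m'$ vanishes. When $D_\beta S=0$, we have $D_\beta\rho=c^{-2}D_\beta p$, and \eqref{vel} gives
\[
g\,u_1D_\beta u_1=D_\beta\Phi-\rho^{-1}D_\beta p-u_1^2\,\beta\cdot D_\beta\beta .
\]
Substituting these identities into
\begin{align*}
(\rho u_1)^{-1}\dv(\rho\bu)&=\rho^{-1}D_\beta\rho+u_1^{-1}D_\beta u_1+\dv'\beta,\\
\mathbf m'&=\rho u_1^2D_\beta\beta+\rho\beta\,u_1D_\beta u_1+\nabla'p-\rho\nabla'\Phi
\end{align*}
gives the first two equations of \eqref{sym}.
\end{proof}

Set $Y=(q,\beta,s)=(p-\bar p,\beta,S-S_0)$ and $\Psi=\Phi-\bar\Phi$, and let
\[
\cL Y=(\dv'\beta,\nabla'q,0).
\]
Then $(\cL Y,Y)=0$ whenever $\beta\cdot\bn=0$ on $\der\cD$. System \eqref{sym} with the slip condition becomes
\begin{equation}\label{hyp}
M(t,Y,\Psi)D_\beta Y+\cL Y=G(t,Y,\Psi,\nabla\Psi)\ \text{ in }\Om,\qquad\beta\cdot\bn=0\ \text{ on }\Gw .
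\end{equation}
Here $M$ and $G$ are smooth for small $(Y,\Psi)$, $G(t,0,0,0)=0$, and the last row is $D_\beta s=0$. The matrix $M$ is symmetric. It is positive definite for small $(Y,\Psi)$, because the background is supersonic and
\[
\bar M(t):=M(t,0,0)=\operatorname{diag}\Big(\frac1{\gamma\bar p}-\frac1{\bar\rho\bar u^2},\ \bar\rho\bar u^2,\ \bar\rho\bar u^2,\ 1\Big).
\]

Let $P(\cdot,S)$ be the inverse function of $h(\cdot,S)$; its derivative is $\rho$. The entrance condition reads
\begin{equation}\label{ent}
Y=\mathcal I(\Psi,\ba):=\Big(P\big(\Phi-\tfrac12|\bu_\en|^2,S_\en\big)-\bar p,\ \frac{\bu'_\en}{\bu_\en\cdot\be_1},\ S_\en-S_0\Big)\quad\text{on }\Gamma_0 .
\end{equation}
The function $\mathcal I$ is smooth, $\mathcal I(0,0)=0$, and $\der_\Psi\mathcal I(0,0)=\rho_0\be$ with $\be=(1,0,0,0)$.

Finally, write $\rho-\bar\rho=\varrho(t,Y)$, so that $\der_q\varrho(0,0)=c_0^{-2}$. With $\lambda=\rho_0/c_0^2$, the Poisson equation becomes
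\begin{equation}\label{poi}
(\lambda-\Delta)\Psi=f+b-b_0,\qquad f:=\lambda\Psi-\varrho(t,Y),
\end{equation}
with the boundary conditions
\begin{equation}\label{bcPsi}
\der_t\Psi|_{\Gamma_0}=E_\en-E_0,\qquad\der_\bn\Psi|_{\Gw}=0,\qquad\der_t\Psi|_{\Gamma_L}=E_\ex-\bar E(L).
\end{equation}
Near the background, Problem \ref{P2} is therefore equivalent to \eqref{hyp}--\eqref{bcPsi}.

\subsection{The Euler system in a given electric field}

\begin{proposition}\label{Phyp}
There are $\kappa_0,C>0$ with the following property. Let $\Psi$ and $Y_0=(q_0,\beta_0,s_0)$ satisfy
\begin{equation}\label{comp2}
\der_\bn\Psi=0\ \text{ on }\Gw,\qquad\der_\bn q_0=\der_\bn s_0=0\ \text{ on }\der\cD,\qquad\beta_0\in H^3_0(\cD),
\end{equation}
and let $\kappa:=\|\Psi\|_{H^4(\Om)}+\|Y_0\|_{H^3(\cD)}\le\kappa_0$. Then \eqref{hyp} has a solution with $Y(0)=Y_0$ and $\|Y\|_{\cW^3}\le C\kappa$.
\end{proposition}

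\begin{proof}
\textbf{1.} \emph{(Smooth data)} Bounded subsets of $\cW^3$ are relatively compact in $C^1(\ol\Om)$, and the $\cW^3$ norm is lower semicontinuous for this convergence. So we may assume that $\kappa>0$, that $\Psi$ and $Y_0$ are smooth, and that $\beta_0$ vanishes near $\der\cD$.

Such data are indeed dense among those satisfying \eqref{comp2}. For $z=q_0$ or $s_0$, smooth $(1-\Delta')z$ and solve the Neumann problem by (F2). For $\Psi$, extend and mollify in $t$, and then do the same on each cross-section.

Let $Y_1$ and $Y_2$ be the values of $\der_tY$ and $\der_t^2Y$ at $t=0$ computed formally from the differential equation in \eqref{hyp}. They are smooth, and (F1) gives $\|Y_j\|_{H^{3-j}}\le C\kappa$. Put
\[
\Pi=Y_0+tY_1+\tfrac12t^2Y_2,\qquad\text{so that }|\Pi(0)|_3\le C\kappa .
\]

We claim that the slope component of $\Pi$ is tangent to $\der\cD$. At $t=0$ and near $\der\cD$ we have $\beta=0$, so \eqref{sym} reads
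\[
\rho|\bu|^2\der_t\beta=\rho\nabla'\Phi-\nabla'p,\qquad
\Big(\frac1{\rho c^2}-\frac1{\rho|\bu|^2}\Big)\der_tp=-\frac{\der_t\Phi}{|\bu|^2}.
\]
The coefficients are functions of $(p,S,\Phi)$, and the normal derivatives of $p,S,\Phi,\der_t\Phi$ vanish on $\der\cD$. Hence $\der_t\beta\cdot\bn=0$ and $\der_\bn\der_tp=0$ there. Differentiating the second equation of \eqref{sym} in $t$ gives, at $t=0$ and near $\der\cD$,
\[
\rho|\bu|^2\der_t^2\beta=\rho\nabla'\der_t\Phi-\nabla'\der_tp+(\der_t\rho)\nabla'\Phi+a\,\der_t\beta
\]
with a scalar function $a$. Every term on the right is tangent to $\der\cD$, which proves the claim.

\smallskip
\textbf{2.} \emph{(The approximate problem)} For $\eps>0$ and $W=(q,\beta,s)$, let $RW=\hat W=(\hat q,\hat\beta,\hat s)$ solve
\[
\hat W+\eps\cL\hat W=W,\qquad\hat\beta\cdot\bn=0\ \text{ on }\der\cD .
\]
Explicitly, $\hat s=s$ and $\hat\beta=\beta-\eps\nabla'\hat q$, where
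\[
(1-\eps^2\Delta')\hat q=q-\eps\dv'\beta\ \text{ in }\cD,\qquad\eps\der_\bn\hat q=\beta\cdot\bn\ \text{ on }\der\cD .
\]
By (F2), $R$ is bounded on each $H^k(\cD)$, $k\ge1$, for fixed $\eps$. From $(\cL\hat W,\hat W)=0$ we get
\begin{equation}\label{acc}
\|RW\|\le\|W\|,\qquad(W-RW,W)\ge0 .
\end{equation}

Take $\eps=L/m$ with a large integer $m$, and consider
\begin{equation}\label{app}
\left\{\begin{aligned}
&M(t,V,\Psi)D_vY+\cL\hat Y=G(t,V,\Psi,\nabla\Psi),\qquad Y(0)=Y_0,\\
&\hat Y=\Pi+R(Y-\Pi),\\
&V(t)=\Pi(t)+(\hat Y-\Pi)(t-\eps).
\end{aligned}\right.
\end{equation}
The delayed term is zero for $t\le\eps$, and $v$ is the slope component of $V$. By Step 1, the slope components of $\hat Y$ and $V$ are tangent to $\der\cD$. The definition of $R$ gives
\begin{equation}\label{relax}
\cL\hat Y=\cL\Pi+\eps^{-1}(Y-\hat Y)=\cL\Pi+\eps^{-1}(I-R)(Y-\Pi).
\end{equation}

We solve \eqref{app} successively on the intervals $[j\eps,(j+1)\eps]$, as long as $V$ stays small. On each of them $V$ is already known and smooth. By \eqref{relax}, the equation has the form $D_vY=A(t)Y+F$, where $F$ is smooth and $A(t)$ is smooth in $t$ and bounded on every $H^k(\cD)$, $k\ge1$. The flow of $v$ preserves $\ol\cD$. Integration along this flow and Picard iteration give a unique solution, continuous in $t$ with values in every $H^k(\cD)$. By the equation it is smooth on that interval.

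On $[0,\eps]$ we have $V=\Pi$, and $Z=Y-\Pi$ solves
\[
MD_vZ+\eps^{-1}(I-R)Z=G-MD_v\Pi-\cL\Pi=:r,\qquad Z(0)=0 .
\]
By the choice of $\Pi$, $r=\der_tr=0$ at $t=0$, and $|r(0)|_2\le C\kappa$ by (F1). So at $t=0$ we have $Z=\der_tZ=\der_t^2Z=0$ and $M\der_t^3Z=\der_t^2r$. Therefore
\begin{equation}\label{init}
|Y(0)|_3+|\hat Y(0)|_2\le C\kappa
\end{equation}
uniformly in $\eps$. It also follows, by induction on $j$, that $V$ is $C^2$ and $Y,\hat Y$ are $C^3$ in $t$ across the nodes $j\eps$. Hence the energy identities below can be integrated across the nodes.

Finally, since $\Pi$ is a fixed smooth function, we can take $\eps$ so small that
\begin{equation}\label{small}
\eps\sup_t|\cL\Pi(t)|_3^2\le\kappa^2,\qquad|V(t)|_3\le C\kappa+\sup_{0\le\tau\le t-\eps}|\hat Y(\tau)|_3 .
\end{equation}
The last supremum is omitted for $t<\eps$. The second bound holds because $|\Pi(t)|_3\le C\kappa$ for $t\le\eps$, while $V(t)=\hat Y(t-\eps)+\Pi(t)-\Pi(t-\eps)$ for $t\ge\eps$.

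\smallskip
\textbf{3.} \emph{(The uniform estimate)} Suppose that \eqref{app} is solved on $[0,T]$, with $|V|_3+|\Psi|_3\le\eta$ there. The small number $\eta$ is fixed below. Constants in this step do not depend on $\eps$, $T$ or $\eta$. Set
\[
N(t)=\sup_{\tau\le t}\big(|Y(\tau)|_3+|\hat Y(\tau)|_3\big),\qquad Q(t)^2=\kappa^2+\int_0^tN^2 .
\]
Integration in $t$, together with \eqref{init}, \eqref{small} and (F1), gives
\begin{equation}\label{low}
|Y|_2+|\hat Y|_2+|V|_2+|G|_2\le CQ,\qquad\int_0^t|G|_3^2\le CQ^2,\qquad|M-\bar M|_3\le C\eta .
\end{equation}
For $|\alpha|=3$, differentiating \eqref{app} and using (F1) gives
\begin{equation}\label{diff}
MD_v\der^\alpha Y+\der^\alpha\cL\hat Y=r_\alpha,\qquad\|r_\alpha\|\le C(|G|_3+N).
\end{equation}

\textbf{(3-1)} \emph{The derivative $\der_t^3$.} Let $W=\der_t^3Y$. Since $\der_t^3\Pi=0$, we have $\der_t^3\hat Y=RW$ and $\der_t^3\cL\hat Y=\eps^{-1}(W-RW)$. Multiply \eqref{diff} by $W$. By (F4), \eqref{acc}, \eqref{init} and \eqref{low},
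\begin{equation}\label{e1}
\|\der_t^3\hat Y\|\le\|\der_t^3Y\|\le CQ .
\end{equation}

\textbf{(3-2)} \emph{Entropy and vorticity.} Let $[\,\cdot\,]_2$ and $[\,\cdot\,]_3$ denote the two slope components, and put
\[
\zeta=[M\der_2Y]_3-[M\der_3Y]_2 .
\]
Apply $\curl'$ to the two slope rows of \eqref{app}. The term $\nabla'\hat q$ disappears. Hence $D_v\zeta$ equals $\der_2[G]_3-\der_3[G]_2$ plus terms linear in $\nabla Y$, whose coefficients contain at most one derivative of $M$ and $v$. By (F1),
\[
|D_v\zeta|_2\le C(|G|_3+N),\qquad|\zeta|_2\le C|Y|_3 .
\]
Also $D_vs=0$. Apply (F4), with the identity matrix, to $\der^\alpha\zeta$ for $|\alpha|\le2$ and to $\der^\alpha s$ for $|\alpha|\le3$. The commutators with $D_v$ are bounded by $CN$ in $L^2(\cD)$, so $|\zeta|_2+|s|_3\le CQ$.

By \eqref{low}, $|\zeta-\bar\rho\bar u^2\curl'\beta|_2\le C\eta N$. By \eqref{relax}, $\hat s=s$ and $\beta-\hat\beta$ is a gradient in $y$. Thus
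\begin{equation}\label{e2}
|\curl'\hat\beta|_2+|\hat s|_3\le C(Q+\eta N).
\end{equation}

\textbf{(3-3)} \emph{Transverse derivatives of $\hat Y$.} By \eqref{app}, \eqref{low} and (F1),
\[
|\cL\hat Y+\bar M\der_tY|_2=|G-(M-\bar M)\der_tY-Mv\cdot\nabla'Y|_2\le C(Q+\eta N).
\]
The components of $\cL\hat Y$ are $\dv'\hat\beta$ and $\nabla'\hat q$, and $\der_t^j\hat\beta$ is tangent to $\der\cD$. So (F3), \eqref{e2} and \eqref{low} give
\begin{equation}\label{e3}
\|\der_t^j\hat Y\|_{H^{3-j}}\le C\big(\|\der_t^{j+1}Y\|_{H^{2-j}}+Q+\eta N\big),\qquad j=0,1,2 .
\end{equation}

\textbf{(3-4)} \emph{From $\hat Y$ to $Y$.} Let $W=\der^\alpha Y$ with $|\alpha|=3$. By \eqref{relax}, equation \eqref{diff} is the damped transport equation
\[
MD_vW+\eps^{-1}W=\eps^{-1}\der^\alpha\hat Y+r_\alpha-\der^\alpha\cL\Pi .
\]
For $e=(MW,W)$, (F4), Young's inequality and \eqref{small} give
\[
e'+\frac1{2\eps}\|W\|^2\le\frac1\eps\|\der^\alpha\hat Y\|^2+C\big(N^2+|G|_3^2+\kappa^2\big).
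\]
Since $\|W\|^2\ge2\nu e$ for a constant $\nu>0$, integration with the factor $\exp(\nu t/\eps)$ yields
\begin{equation}\label{e4}
\|\der^\alpha Y(t)\|\le C\sup_{\tau\le t}\|\der^\alpha\hat Y(\tau)\|+CQ(t).
\end{equation}

\textbf{(3-5)} \emph{Conclusion.} Let
\[
a_j(t)=\sup_{\tau\le t}\big(\|\der_t^jY(\tau)\|_{H^{3-j}}+\|\der_t^j\hat Y(\tau)\|_{H^{3-j}}\big).
\]
Estimate \eqref{e1} gives $a_3\le CQ$. Estimates \eqref{e3}, \eqref{e4} and \eqref{low} give $a_j\le C(a_{j+1}+Q+\eta N)$ for $j=2,1,0$. Hence $N\le C(Q+\eta N)$. Fix $\eta$ so small that the last term is absorbed. Then Gr\"onwall's inequality gives
\[
N(T)\le C\kappa .
\]

\textbf{4.} \emph{(The limit)} By \eqref{small}, $|V|_3+|\Psi|_3\le C\kappa$ on $[0,\eps]$. By Step 3 and \eqref{small}, solvability on $[0,T]$ with the bound $\eta$ implies $|V|_3+|\Psi|_3\le C\kappa$ on $[0,\min\{T+\eps,L\}]$, with $C$ independent of $T$. Choose $\kappa_0$ so that $C\kappa_0\le\eta$. By induction, \eqref{app} is solved on $[0,L]$, and $Y,\hat Y,V$ are bounded by $C\kappa$ in $\cW^3$.

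In particular they are uniformly Lipschitz. So $Y-\hat Y$ and $V-\hat Y$ tend to zero uniformly as $\eps\to0$, by \eqref{relax} and \eqref{app}. Along a subsequence, the three functions converge in $C^1(\ol\Om)$ to a common limit. This limit is the required solution.
\end{proof}

\subsection{Dependence of the flow on the electric field}

\begin{lemma}\label{Lstab}
There are $\delta_0,C_0>0$, depending only on the background and not on $\cD$ or $L$, with the following property. For $i=1,2$, let $Y^i\in C(\ol\Om)\cap C^1(\ol\Om\setminus\Gamma_L)$ and $\Psi^i\in C^1(\ol\Om)$ satisfy \eqref{hyp} and \eqref{ent} with data $\ba^i$. Assume that
\begin{equation}\label{class}
\br{Y^i,\Psi^i}+\|\ba^i\|_{L^\infty}\le\delta\le\delta_0 .
\end{equation}
Put $\psi=\Psi^1-\Psi^2$, $Z=Y^1-Y^2-\rho_0\psi\be$ and $f^i=\lambda\Psi^i-\varrho(t,Y^i)$. Then
\[
\|Z\|_{L^2(\Om)}+\|f^1-f^2\|_{L^2(\Om)}\le C_0(L+\delta)\|\psi\|_{H^1(\Om)}+C_0\|\ba^1-\ba^2\| .
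\]
\end{lemma}

\begin{proof}
In this proof $C$ depends only on the background. Let $\ell(t)=\sum_i\|\nabla Y^i(t)\|_{L^\infty(\cD)}$, so that $\int_0^L\ell\le2\delta$. Let $M^i,G^i$ be the coefficients evaluated at $(Y^i,\Psi^i)$. Subtracting the two systems gives
\[
(M^1D_{\beta^1}+\cL)Z=G^1-G^2-(M^1D_{\beta^1}-M^2D_{\beta^2})Y^2-\rho_0(M^1D_{\beta^1}+\cL)(\psi\be).
\]
The right side is bounded pointwise by $C(1+\ell)(|Z|+|\psi|)+C|\nabla\psi|$. The first derivatives of $M^1$ and $\beta^1$ are bounded by $C(1+\ell)$, and $(\cL Z,Z)=0$. So (F4) and Gr\"onwall's inequality give
\[
\sup_t\|Z(t)\|\le C\Big(\|Z(0)\|+\sqrt L\,\|\psi\|_{H^1(\Om)}+\delta\sup_t\|\psi(t)\|\Big).
\]
Since $\der_\Psi\mathcal I(0,0)=\rho_0\be$, we have $|Z(0)|\le C\delta|\psi(0)|+C|\ba^1-\ba^2|$. The one-dimensional trace inequality gives $\sup_t\|\psi(t)\|\le2L^{-1/2}\|\psi\|_{H^1(\Om)}$. Multiplying the last display by $\sqrt L$ now proves the bound for $Z$.

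The mean value theorem gives
\[
\varrho(t,Y^1)-\varrho(t,Y^2)=\big(c_0^{-2}+O(L+\delta)\big)\rho_0\psi+O(|Z|).
\]
As $\lambda=\rho_0c_0^{-2}$, it follows that $|f^1-f^2|\le C(L+\delta)|\psi|+C|Z|$.
\end{proof}

\subsection{The Neumann problem in a cylinder}

Put $\Lambda=\max\{1,1/\lambda\}$.

\begin{lemma}\label{Lneu}
For $F\in H^2(\Om)$, the equation $(\lambda-\Delta)\Psi=F$ with zero Neumann data on $\der\Om$ has a unique solution $\Psi\in H^4(\Om)$. It satisfies
\[
\|\Psi\|_{H^1(\Om)}\le\Lambda\|F\|_{L^2(\Om)},\qquad\|\Psi\|_{H^4(\Om)}\le C\|F\|_{H^2(\Om)} .
\]
\end{lemma}

\begin{proof}
Multiplying by $\Psi$ gives the first estimate and uniqueness. Let $\chi_k$ be an orthonormal basis of Neumann eigenfunctions of $\lambda-\Delta'$ in $\cD$, with eigenvalues $\mu_k\ge\lambda$. For $z=\sum z_k\chi_k$, the sum $\sum\mu_kz_k^2$ is comparable to $\|z\|_{H^1}^2$. By (F2), $\|z\|_{H^j}^2\le C\sum\mu_k^jz_k^2$ for $j\le3$.

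Write $F=\sum F_k(t)\chi_k$, and define $\Psi=\sum\Psi_k(t)\chi_k$ by
\[
-\Psi_k''+\mu_k\Psi_k=F_k,\qquad\Psi_k'(0)=\Psi_k'(L)=0 .
\]
Then $\mu_k^2\int\Psi_k^2\le\int F_k^2$, so $\Psi\in L^2(0,L;H^2(\cD))$ and $\der_\bn\Psi=0$ on $\Gw$. The function $w_k=\Psi_k'$ vanishes at both ends and solves $-w_k''+\mu_kw_k=F_k'$. Squaring and integrating gives
\[
\int_0^L\big(|w_k''|^2+2\mu_k|w_k'|^2+\mu_k^2w_k^2\big)\,dt=\int_0^L|F_k'|^2\,dt .
\]
Multiply by $\mu_k$ and sum over $k$. The right side is at most $C\|F\|_{H^2(\Om)}^2$, because $\der_tF\in L^2(0,L;H^1(\cD))$. This bounds $\der_t^j\Psi$ in $L^2(0,L;H^{4-j}(\cD))$ for $j=1,2,3$.

The case $j=4$ follows from $w_k'''=\mu_kw_k'-F_k''$. The case $j=0$ follows from (F2), applied on each cross-section to $(\lambda-\Delta')\Psi=F+\der_t^2\Psi$.
\end{proof}

By \eqref{comp}, the function
\[
\Big(t-\frac{t^2}{2L}\Big)(E_\en-E_0)+\frac{t^2}{2L}\big(E_\ex-\bar E(L)\big)
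\]
satisfies \eqref{bcPsi}, and its $H^4$ norm is at most $C\sigma$. Subtracting it and applying Lemma \ref{Lneu}, we see that for $f\in H^2(\Om)$ the equation $(\lambda-\Delta)\tilde\Psi=f+b-b_0$ with \eqref{bcPsi} has a unique solution in $H^4(\Om)$, and
\begin{equation}\label{ell}
\|\tilde\Psi\|_{H^1}\le\Lambda\|f\|_{L^2}+C\sigma,\qquad\|\tilde\Psi\|_{H^4}\le C(\|f\|_{H^2}+\sigma).
\end{equation}

\subsection{Proof of Theorem \ref{T3}}

Fix $\delta\in(0,\delta_0]$ and $L^*\in(0,\min\{1,\bar L\}]$, depending only on the background, such that
\begin{equation}\label{choice}
\Lambda C_0(L^*+\delta)\le\tfrac12 .
\end{equation}
Let $L\le L^*$. In Steps 1--3, norms are taken over $\Om$.

\smallskip
\textbf{1.} \emph{(The iteration map)} For constants $K_1,K_2\ge1$ to be chosen, let
\[
\mathcal J=\{\Psi\in H^4(\Om):\ \der_\bn\Psi=0\text{ on }\Gw,\ \|\Psi\|_{H^1}\le K_1\sigma,\ \|\Psi\|_{H^4}\le K_2\sigma\}.
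\]
This set contains $0$. By weak compactness in $H^4$, it is complete for the $H^1$ distance. The constants $C$ below do not depend on $K_1,K_2$, provided that $K_2\sigma$ is small. We choose $\sigma_*$ last to ensure this.

For $\Psi\in\mathcal J$, let $Y_0=\mathcal I(\Psi(0,\cdot),\ba)$. By (F1), $\|Y_0\|_{H^3(\cD)}\le CK_2\sigma$. By \eqref{comp}, the normal derivatives of $\Psi(0,\cdot)$, $|\bu_\en|^2$ and $S_\en$ vanish on $\der\cD$, and $\beta_0\in H^3_0(\cD)$. So \eqref{comp2} holds. Proposition \ref{Phyp} gives a solution of \eqref{hyp} and \eqref{ent} with
\[
\|Y\|_{\cW^3}\le CK_2\sigma .
\]
For small $\sigma$ it satisfies \eqref{class}, by \eqref{weak}. It is the only such solution, by Lemma \ref{Lstab} with $\psi=0$. Put $f=\lambda\Psi-\varrho(t,Y)$, and let $\mathcal T\Psi$ be the function $\tilde\Psi$ in \eqref{ell}.

\smallskip
\textbf{2.} \emph{($\mathcal T$ maps $\mathcal J$ into itself)} Compare $(Y,\Psi,\ba)$ with $(0,0,0)$ in Lemma \ref{Lstab}. By \eqref{choice},
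\[
\Lambda\|f\|_{L^2}\le\tfrac12K_1\sigma+C\sigma .
\]
So \eqref{ell} gives $\|\mathcal T\Psi\|_{H^1}\le K_1\sigma$, once $K_1$ is fixed large enough. By (F1), $\|f\|_{H^3}\le CK_2\sigma$. Interpolation and \eqref{ell} then give
\[
\|\mathcal T\Psi\|_{H^4}\le C\big(\|f\|_{L^2}^{1/3}\|f\|_{H^3}^{2/3}+\sigma\big)\le CK_1^{1/3}K_2^{2/3}\sigma .
\]
This is at most $K_2\sigma$ if we fix $K_2\ge C^3K_1$.

\smallskip
\textbf{3.} \emph{(Existence)} For $\Psi^1,\Psi^2\in\mathcal J$, Lemmas \ref{Lstab} and \ref{Lneu} give
\begin{equation}\label{contr}
\|\mathcal T\Psi^1-\mathcal T\Psi^2\|_{H^1}\le\Lambda\|f^1-f^2\|_{L^2}\le\tfrac12\|\Psi^1-\Psi^2\|_{H^1}.
\end{equation}
Hence $\mathcal T$ has a fixed point $\Psi$, and the pair $(Y,\Psi)$ solves \eqref{hyp}--\eqref{bcPsi}. Define $\bu$ by \eqref{vel}. By Lemma \ref{Lsym}, $(\bU,\Phi)$ solves \eqref{EP}--\eqref{K} with the required boundary conditions.

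The difference $\bU-\bar\bU$ is a smooth function of $(t,Y,\Psi)$ that vanishes at $(Y,\Psi)=0$. So (F1) gives \eqref{est3}. For small $\sigma$, the inequalities $\rho>0$, $u_1>0$, $|\bu|>c$ are inherited from the background.

\smallskip
\textbf{4.} \emph{(Uniqueness)} Conversely, $Y$ is a smooth function of $(t,\bU-\bar\bU)$, and $\ba$ is a smooth function of the entrance value of $\bU-\bar\bU$. Both vanish when $\bU=\bar\bU$. So there is $\delta_*>0$, depending only on the background, such that every solution with $\br{\bU-\bar\bU,\Phi-\bar\Phi}\le\delta_*$ satisfies \eqref{class}. By \eqref{weak} and \eqref{est3}, the solution just constructed is in this class when $\sigma$ is small.

For two solutions in this class, $\psi=\Psi^1-\Psi^2$ solves $(\lambda-\Delta)\psi=f^1-f^2$ with zero Neumann data. Multiplying by $\psi$ gives, as in \eqref{contr}, $\|\psi\|_{H^1(\Om)}\le\frac12\|\psi\|_{H^1(\Om)}$. Thus $\psi=0$, and Lemma \ref{Lstab} gives $Y^1=Y^2$. \qed

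\section{Potential and axisymmetric flows (Proofs of Theorems \ref{T1} and \ref{T2})}\label{S4}

\subsection{Proof of Theorem \ref{T1}}

\textbf{1.} \emph{(Existence)} Apply Theorem \ref{T3} with $\bu_\en=u_\en\be_1$ and $S_\en=S_0$. Then \eqref{comp} holds and $\sigma\le C\sigma_p$. Since $D_\beta S=0$ and $\beta$ is tangent to the wall, $S\equiv S_0$. Hence $\nabla p=\rho\nabla h$, and by \eqref{K} the momentum equation becomes
\[
\boldsymbol\omega\times\bu=0,\qquad\boldsymbol\omega=\nabla\times\bu\in H^2(\Om).
\]
So $\boldsymbol\omega=\omega_1(1,\beta)$, and $\dv\boldsymbol\omega=0$ reads $D_\beta\omega_1=-\omega_1\dv'\beta$. On $\Gamma_0$ we have $\omega_1=\curl'\bu_\en'=0$. By (F4) and Gr\"onwall's inequality, $\boldsymbol\omega\equiv0$.

Define $\varphi(t,y)=\int_0^tu_1(\tau,y)\,d\tau$. Since $\nabla'u_1=\der_t\bu'$ and $\bu'=0$ on $\Gamma_0$, we have $\nabla\varphi=\bu$. Thus $(\varphi,\Phi)$ solves Problem \ref{P1}. Estimate \eqref{est3} gives \eqref{est1}, both with and without the stars.

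\smallskip
\textbf{2.} \emph{(Uniqueness)} Any solution of Problem \ref{P1} satisfying \eqref{est1} gives a solution $\bU=(\nabla\varphi,\rho,S_0\rho^\gamma)$ of Problem \ref{P2} with the same data. Apply \eqref{weak} to $\nabla(\varphi-\bar\varphi)$ and $\Phi-\bar\Phi$. Since $\rho$ is a smooth function of $(\Phi,\nabla\varphi)$, the chain rule gives
\[
\br{\bU-\bar\bU,\Phi-\bar\Phi}\le C\sigma_p .
\]
This is at most $\delta_*$ if $\sigma_1$ is small. So Theorem \ref{T3} determines $\nabla\varphi$ and $\Phi$, and the condition $\varphi=0$ on $\Gamma_0$ determines $\varphi$. \qed

\subsection{Proof of Theorem \ref{T2}}

Let $z\in C^4(\ol\cD)$ vanish at the origin together with its derivatives up to order three. Then $|\nabla'^kz|\le Cr^{4-k}\|z\|_{C^4}$ for $k\le4$, while $|\nabla'^k\be_r|+|\nabla'^k\be_\theta|\le Cr^{-k}$. Hence
\begin{equation}\label{axis}
\|z\be_r\|_{H^3(\cD)}+\|z\be_\theta\|_{H^3(\cD)}\le C\|z\|_{C^4}.
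\end{equation}
By (b), this applies to $v_\en$ and $w_\en$. Together with (a), it shows that \eqref{comp} holds and that $\sigma\le C\sigma_v$.

Theorem \ref{T3} now gives a solution satisfying \eqref{est2}, both with and without the stars. If $\sigma_2$ is small, then by \eqref{weak} every solution satisfying \eqref{est2} lies in the uniqueness class of Theorem \ref{T3}, and so do its rotations about the $x_1$-axis. These rotations solve the same problem, because the system and the data are invariant. Hence the solution is unique and axisymmetric. \qed

\end{document}
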